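\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\AA{\mathcal{A}}
\def\BB{\mathbf{B}}
\def\TT{\mathcal{T}}
\def\ZZ{\mathbb{Z}}

\begin{document}

\title{Triangular bases and the quantum dilogarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}
\label{sec:intro}

A basis of a cluster algebra can be called canonical only if it does not remember the seed used to construct it.
Berenstein and Zelevinsky \cite{BZ14} attached a basis of Kazhdan--Lusztig type to each acyclic seed of a quantum cluster algebra, and their main theorem says that these bases all coincide.
We give a short proof of this theorem, valid for every skew-symmetrizable exchange matrix and every choice of frozen variables and quantization.

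The method is to multiply by a product of quantum dilogarithms
\[
\psi_q(y)=\prod_{p\ge 1}(1+q^{2p-1}y)^{-1}\in \ZZ[[q]][[y]] .
\]
After this multiplication each standard monomial becomes a single Laurent monomial modulo the quantum parameter.
The computation comes down to the following fact, whose proof takes a few lines.

\begin{lemma}
\label{lem:key}
Let $r\ge 0$ and $\ell\ge -r$ be integers. Then the series
\[
\psi_q(q^{\ell}y)\prod_{p=1}^{r}(y+q^{\ell+2p-1})
\]
belongs to $\ZZ[[q]][[y]]$, and its value at $q=0$ is $y^{\,r+\min(\ell,0)}$.
\end{lemma}

We use the conventions of \cite{BZ05,BZ14}.
Let $e_1,\dots,e_m$ be the standard basis of $\ZZ^m$, and let $[x]_+=\max(x,0)$, taken coordinatewise for vectors.
A \emph{quantum seed} has an integer $m\times n$ matrix $\tilde B=(b_{ij})$, $m\ge n$, with columns $b_1,\dots,b_n$, positive integers $d_1,\dots,d_n$, and an integral skew-symmetric form $\Lambda$ on $\ZZ^m$ such that
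\begin{equation}
\label{eq:compatible}
\Lambda(b_k,c)=d_kc_k\qquad (1\le k\le n,\ c=(c_1,\dots,c_m)\in\ZZ^m).
\end{equation}
Hence the $b_k$ are linearly independent, and $d_jb_{jk}=-d_kb_{kj}$ for $j,k\le n$.
The \emph{quantum torus} $\TT$ of the seed has a $\ZZ[v^{\pm1}]$-basis $\{X^c: c\in\ZZ^m\}$ with $X^cX^{c'}=v^{\Lambda(c,c')}X^{c+c'}$.
The variables of the seed are $X_i=X^{e_i}$, and those with $i>n$ are \emph{frozen}.

For $k\le n$, the \emph{mutation} $\mu_k$ replaces $X_k$ by
\[
X'_k=X^{e'_k}+X^{e'_k-b_k},\qquad e'_k=-e_k+[b_k]_+ .
\]
It changes the signs in row $k$ and column $k$ of $\tilde B$, and adds $[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$ to each other entry $b_{ij}$.
It keeps the $d_j$, and it replaces $\Lambda$ by $\Lambda(\tau_k\,\cdot\,,\tau_k\,\cdot\,)$, where $\tau_k$ is the linear involution of $\ZZ^m$ sending $e_k$ to $e'_k$ and fixing the other $e_i$.
The \emph{quantum cluster algebra} $\AA$ is generated over $\ZZ[v^{\pm1}]$, inside the skew field of fractions of $\TT$, by the inverses of the frozen variables and the variables of all seeds reached by mutations.

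Draw an arrow $j\to i$ whenever $i,j\le n$ and $b_{ij}>0$.
The seed is \emph{acyclic} if there is no oriented cycle.
Equivalently, $\{1,\dots,n\}$ has a linear order $\lhd$ with $b_{ij}\le 0$ whenever $i\lhd j$; we call such an order \emph{admissible}.
Fix one.
For $a\in\ZZ^m$ put
\[
r_k=[-a_k]_+\quad(k\le n),\qquad
f(a)=a+\sum_{k=1}^n r_k[b_k]_+,\qquad
g(a)=a+\sum_{k=1}^n r_k[-b_k]_+ .
\]
The \emph{standard monomial} with label $a$ is
\begin{equation}
\label{eq:Ea}
E_a=v^{\nu(a)}X^{a+r_1e_1+\dots+r_ne_n}\prod_{k}^{\lhd}(X'_k)^{r_k}.
\end{equation}
Here the factors are in increasing order, and $\nu(a)\in\ZZ$ is chosen so that replacing every $X'_k$ by $X^{e'_k}$ turns the right side into $X^{f(a)}$.

We take three published facts as known. All three are also inputs to \cite{BZ14}.

\begin{itemize}
\item[(A)] The algebra $\AA$ lies in the quantum torus of each of its seeds.
The anti-automorphism $z\mapsto\overline z$ of that torus which fixes every $X^c$ and inverts $v$ restricts to an involution of $\AA$ that does not depend on the seed \cite[Corollary 5.2, Proposition 6.2]{BZ05}.

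\item[(B)] For an acyclic seed, the $E_a$ form a $\ZZ[v^{\pm1}]$-basis of $\AA$ \cite[Theorems 7.3 and 7.5]{BZ05}.

\item[(C)] Up to renumbering, any two acyclic seeds of $\AA$ are joined by a sequence of mutations that passes only through acyclic seeds.
This is \cite[Corollary 4]{CK} in the skew-symmetric case and \cite[Proposition 13]{RS} in the skew-symmetrizable case.
It passes from principal to arbitrary coefficients by \cite[Theorem 4.6]{FZ}, and to quantum seeds by \cite[Theorem 6.1]{BZ05}.
\end{itemize}

Let $\AA_+$ be the $\ZZ[v]$-span of the $E_a$.
The bases to be compared are given by the following case of \cite[Theorem 1.4]{BZ14}.

\begin{theorem}
\label{th:existence}
For each $a\in\ZZ^m$ there is exactly one $C_a\in E_a+v\AA_+$ with $\overline{C_a}=C_a$.
The set $\BB=\{C_a\}$ is a $\ZZ[v^{\pm1}]$-basis of $\AA$.
\end{theorem}

One calls $\BB$ the \emph{triangular basis}.
Our goal is \cite[Theorem 1.6]{BZ14}:

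\begin{theorem}
\label{th:main}
All acyclic seeds of $\AA$, with all their admissible orders, give the same triangular basis.
\end{theorem}

We deduce it from a description of $\BB$ that does not mention standard monomials.
Given linearly independent vectors in $\ZZ^m$, the \emph{completion} of $\TT$ along them consists of the formal sums $\sum_c\alpha_cX^c$, with $\alpha_c\in\ZZ((v))$, supported on finitely many translates of the monoid that the vectors generate.
It is a ring, because each coefficient of a product is a finite sum.
We write $W\equiv W'$ if all coefficients of $W-W'$ lie in $v\ZZ[[v]]$.
(This relation is not preserved by multiplication by $X^c$.)
In the completion along $b_1,\dots,b_n$, set
\[
v_k=v^{d_k},\qquad Y_k=X^{b_k},\qquad \Psi_k=\psi_{v_k}(Y_k),
\]
and let $\Psi$ be the product of $\Psi_1,\dots,\Psi_n$ in \emph{decreasing} order with respect to $\lhd$.

\begin{theorem}
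\label{th:criterion}
The map $g:\ZZ^m\to\ZZ^m$ is bijective, and an element $z\in\AA$ lies in $E_a+v\AA_+$ if and only if $\Psi z\equiv X^{g(a)}$.
Consequently
\begin{equation}
\label{eq:criterion}
\BB=\{z\in\AA:\ \overline z=z\ \text{and}\ \Psi z\equiv X^c\ \text{for some}\ c\in\ZZ^m\}.
\end{equation}
\end{theorem}

\begin{remark}
The proof in \cite[Sections 3--5]{BZ14} reduces Theorem \ref{th:main} to a single mutation by means of (C), as we do.
It then passes to principal coefficients through a doubled torus, places the two families of standard monomials inside larger families, and runs several inductions on straightening identities.
Here these steps are replaced by Lemma \ref{lem:key}, one induction, and the conjugation formula \eqref{eq:conjugation}.
No change of coefficients is made, and no standard monomial of one seed has to be expanded in those of another.

A second known route identifies $\BB$ with Qin's common triangular basis \cite{Q17}.
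This was done in \cite{Q19} for skew-symmetric matrices and in \cite[Corollary 9.5.3]{Q20} in general, and Qin and Wang \cite{QW} have given a new proof.
Besides the comparison, that route needs the existence of the common basis, which comes from quiver varieties, from dual canonical bases, or from the recent work of Fei and Liu \cite{FL}.
It is much longer, but it also shows that $\BB$ contains all cluster monomials, which we do not prove.
\end{remark}

\begin{remark}
Several ideas used here come from elsewhere.
The decomposition of a mutation into a monomial map and a conjugation by a quantum dilogarithm is due to Fock and Goncharov \cite{FG}.
Up to conventions, $\Psi$ is the Donaldson--Thomas series of the seed \cite{KS,Ke}.
Multiplication by this series, and the way it changes under mutation, underlie the formulas for Schur indices of C\'ordova, Gaiotto and Shao \cite{CGS} and of Ambrosino and Gaiotto \cite[Section 1.2]{AG}.
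In that setting Gaiotto \cite{G} studies canonical bases singled out by bar-invariance and conditions modulo $q$.

The closest mathematical work is \cite{FL}.
For seeds with a reddening sequence, Fei and Liu construct a mutation-invariant lattice by expanding in certain infinite series, defined as limits of products of cluster monomials.
Those series play the part of our $\Psi^{-1}X^c$.
We therefore claim no priority for a criterion of the shape \eqref{eq:criterion}.
The contribution of this note is the direct computation of $\Psi E_a$ and the proof of Theorem \ref{th:main} that it yields.
No result of the papers named in this remark is assumed.
\end{remark}

Section \ref{sec:criterion} proves Lemma \ref{lem:key} and Theorem \ref{th:criterion}, and Section \ref{sec:main} proves Theorem \ref{th:main}.
Section \ref{sec:example} contains an example.
So that nothing is quoted from \cite{BZ14}, Section \ref{sec:existence} supplies the standard proof of Theorem \ref{th:existence}.

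\section{Proof of Theorem \ref{th:criterion}}
\label{sec:criterion}

We use two evident properties of $\psi_q$. The first is
\begin{equation}
\label{eq:functional}
\psi_q(y)\prod_{p=1}^r(1+q^{2p-1}y)=\psi_q(q^{2r}y).
\end{equation}
The second is that, for $j\ge0$, the series $\psi_q(q^jy)$ lies in $1+q\ZZ[[q]][[y]]$.

\begin{proof}[Proof of Lemma \ref{lem:key}]
Put $\beta_j=(y+q^j)/(1+q^jy)$. By \eqref{eq:functional}, the series in question equals
\[
\psi_q(q^{\ell+2r}y)\,\beta_{\ell+1}\beta_{\ell+3}\cdots\beta_{\ell+2r-1},
\]
and $\ell+2r\ge0$.
We have $\beta_0=1$ and $\beta_j\beta_{-j}=1$.
So if $\ell<0$, the first $-\ell\le r$ of the $\beta$'s, namely $\beta_{\ell+1},\dots,\beta_{-\ell-1}$, have product $1$.
In either case there remain $r+\min(\ell,0)$ factors $\beta_j$, all with $j>0$.
Each of them lies in $y+q\ZZ[[q]][[y]]$.
\end{proof}

Renumber so that $\lhd$ is the usual order.
Then $\Psi=\Psi_n\cdots\Psi_1$, and
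\begin{equation}
\label{eq:signs}
b_{ij}\le 0\le b_{ji}\qquad(1\le i\le j\le n).
\end{equation}
By \eqref{eq:compatible} and $b_{kk}=0$,
\begin{equation}
\label{eq:rule}
Y_k^{s}X^cY_k^{-t}=v_k^{(s+t)c_k}X^{c+(s-t)b_k}\qquad(s,t\in\ZZ).
\end{equation}
In particular, $Y_k$ commutes with $X^c$ when $c_k=0$.
Since $e'_k$ has $k$th coordinate $-1$, we also get
\begin{equation}
\label{eq:Xprime}
X'_k=X^{e'_k}(1+v_kY_k^{-1}),\qquad Y_k^{-1}X^{e'_k}=v_k^2X^{e'_k}Y_k^{-1}.
\end{equation}

Fix $a\in\ZZ^m$, and with it the numbers $r_k$. By \eqref{eq:Xprime},
\[
(X'_k)^{r_k}=X^{r_ke'_k}P_k,\qquad\text{where}\quad P_k=\prod_{p=1}^{r_k}(1+v_k^{2p-1}Y_k^{-1}).
\]
For $j>k$ the $k$th coordinate of $e'_j$ vanishes by \eqref{eq:signs}, so $P_k$ commutes with $X^{e'_j}$.
We may therefore move all the $P_k$ to the right in \eqref{eq:Ea}, and the definition of $\nu(a)$ gives
\begin{equation}
\label{eq:factorization}
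E_a=X^{f(a)}P_1P_2\cdots P_n .
\end{equation}

A dilogarithm absorbs the factor $P_k$ from either side.
Put $\Psi_k^-=\psi_{v_k}(Y_k^{-1})$.

\begin{lemma}
\label{lem:absorb}
Let $c\in\ZZ^m$ satisfy $c_k\ge -r_k$. Then
\[
\Psi_kX^cP_k=\sum_{t\ge0}\gamma_tX^{c+(t-r_k)b_k},\qquad
X^cP_k\Psi_k^-=\sum_{t\ge0}\gamma^-_tX^{c-tb_k},
\]
with $\gamma_t,\gamma_t^-\in\ZZ[[v]]$.
Modulo $v$ these coefficients vanish, except that $\gamma_{r_k+\min(c_k,0)}$ and $\gamma^-_0$ are congruent to $1$.
\end{lemma}

\begin{proof}
Write $q=v_k$, $\ell=c_k$ and $r=r_k$.
By \eqref{eq:rule}, the two products are obtained by the substitution $y^t\mapsto X^{c+tb_k}$ from
\[
\psi_q(q^\ell y)\prod_{p=1}^r(1+q^{\ell+2p-1}y^{-1})
\quad\text{and}\quad
\psi_q(q^\ell y^{-1})\prod_{p=1}^r(1+q^{\ell+2p-1}y^{-1}).
\]
The first is $y^{-r}$ times the series of Lemma \ref{lem:key}.
The second is $\psi_q(q^{\ell+2r}y^{-1})$ by \eqref{eq:functional}, and $\ell+2r\ge0$.
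\end{proof}

For $0\le k\le n$ and $s\in\ZZ_{\ge0}^k$, put $c(s)=f(a)+\sum_{i\le k}(s_i-r_i)b_i$.
If $k<n$, then \eqref{eq:signs} gives $f(a)_{k+1}=a_{k+1}+\sum_{i\le k}r_ib_{k+1,i}$, and hence
\begin{equation}
\label{eq:bound}
c(s)_{k+1}=a_{k+1}+\sum_{i\le k}s_ib_{k+1,i}\ \ge\ a_{k+1}\ \ge\ -r_{k+1}.
\end{equation}

\begin{proposition}
\label{pr:partial}
For $0\le k\le n$ we have
\begin{equation}
\label{eq:partial}
\Psi_k\cdots\Psi_1E_a=\sum_{s\in\ZZ_{\ge0}^k}\alpha_s\,X^{c(s)}P_{k+1}\cdots P_n,
\end{equation}
where $\alpha_0\in1+v\ZZ[[v]]$ and $\alpha_s\in v\ZZ[[v]]$ for $s\ne0$.
\end{proposition}

\begin{proof}
For $k=0$ this is \eqref{eq:factorization}.
To pass from $k$ to $k+1$, multiply on the left by $\Psi_{k+1}$.
By \eqref{eq:bound}, Lemma \ref{lem:absorb} applies to each $\Psi_{k+1}X^{c(s)}P_{k+1}$ and turns it into $\sum_{t\ge0}\gamma_t(s)X^{c(s,t)}$ with $\gamma_t(s)\in\ZZ[[v]]$.
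So the new coefficients are $\alpha_{(s,t)}=\alpha_s\gamma_t(s)$, and these lie in $v\ZZ[[v]]$ when $s\ne0$.
When $s=0$ we have $c(s)_{k+1}=a_{k+1}$ and $r_{k+1}+\min(a_{k+1},0)=0$.
Thus $\gamma_t(0)$ is congruent to $1$ for $t=0$ and to $0$ otherwise.
\end{proof}

Taking $k=n$, and noting that $f(a)-\sum_ir_ib_i=g(a)$, we obtain
\begin{equation}
\label{eq:PsiE}
\Psi E_a\equiv X^{g(a)} .
\end{equation}
For $j\le n$ we have $g(a)_j=a_j-\sum_{j<k\le n}[-a_k]_+b_{jk}$.
So an equation $g(a)=c$ can be solved uniquely, first for $a_n,\dots,a_1$ in turn and then for the frozen coordinates.
Thus $g$ is bijective.

By \eqref{eq:PsiE}, if $w=\sum_a u_a(v)E_a\in\AA_+$, then $\Psi w\equiv\sum_a u_a(0)X^{g(a)}$.
As $g$ is injective, such a $w$ satisfies $\Psi w\equiv0$ exactly when $w\in v\AA_+$.
If $w\in\AA$ is not in $\AA_+$, then by (B) some $v^Nw$ with $N>0$ lies in $\AA_+\setminus v\AA_+$, so $\Psi w\not\equiv0$.
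Hence, for all $w\in\AA$, we have $\Psi w\equiv0$ if and only if $w\in v\AA_+$.
Applying this to $w=z-E_a$ gives the equivalence in Theorem \ref{th:criterion}.
Formula \eqref{eq:criterion} then follows from Theorem \ref{th:existence} and the surjectivity of $g$. \qed

\section{Proof of Theorem \ref{th:main}}
\label{sec:main}

If two admissible orders for one seed disagree on a pair $j,k$, then $b_{jk}\le0$ and $b_{kj}\le0$.
So $b_{jk}=0$, and $\Psi_j$ commutes with $\Psi_k$.
Therefore $\Psi$ does not depend on the admissible order, and by \eqref{eq:criterion} neither does $\BB$.

By (C), it remains to compare two acyclic seeds related by one mutation $\mu_k$.
The first seed has no path $j\to k\to i$, for otherwise acyclicity would give $b_{ij}\ge0$, and mutation would create the cycle $j\to i\to k\to j$.
Interchanging the two seeds if necessary, we may thus assume that $b_{ik}\le0$ for all $i\le n$.
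Then some admissible order has $k$ last, so we may assume that $k=n$ and that \eqref{eq:signs} holds.

Let $\tilde B'$, $\TT'$, $\Psi'$ and $\BB'$ refer to the mutated seed, and let $\{Z^c\}$ be the distinguished basis of $\TT'$.
Thus $Z^{e_n}=X'_n$, and $Z^{e_i}=X_i$ for $i\ne n$.
By \eqref{eq:signs} and the mutation rule, the columns of $\tilde B'$ are
\[
b'_n=-b_n,\qquad b'_j=b_j+b_{nj}([b_n]_+-2e_n)=\tau_nb_j\quad(j<n),
\]
and the order $n\lhd1\lhd\dots\lhd n-1$ is admissible for $\tilde B'$.
The assignment $Z^c\mapsto X^{\tau_nc}$ is an algebra isomorphism $\tau:\TT'\to\TT$.
It sends $Z^{b'_j}$ to $Y_j$ for $j<n$, and $Z^{b'_n}$ to $Y_n^{-1}$.
So it extends to an isomorphism from the completion of $\TT'$ along $b'_1,\dots,b'_n$ onto the completion of $\TT$ along $b_1,\dots,b_{n-1},-b_n$, in which we now work.
The extension preserves $\equiv$, and
\begin{equation}
\label{eq:tauPsi}
\tau(\Psi')=\Psi_{n-1}\cdots\Psi_1\Psi_n^- .
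\end{equation}

By (A), an element $z\in\AA$ lies in both $\TT'$ and $\TT$. We claim that
\begin{equation}
\label{eq:conjugation}
\Psi_n^-\,\tau(z)=z\,\Psi_n^-\qquad(z\in\TT\cap\TT').
\end{equation}
The elements satisfying \eqref{eq:conjugation} form a subalgebra.
It contains $X_i^{\pm1}$ for $i\ne n$, since these are fixed by $\tau$ and commute with $Y_n$.
It contains $X'_n$, since \eqref{eq:Xprime} and \eqref{eq:functional} give
\[
X'_n\Psi_n^-=X^{e'_n}\psi_{v_n}(v_n^2Y_n^{-1})=\Psi_n^-X^{e'_n}.
\]
For any $z\in\TT\cap\TT'$ it therefore contains $(X'_n)^Nz$ when $N$ is large, so that
\[
(X'_n)^Nz\,\Psi_n^-=\Psi_n^-\,\tau(X'_n)^N\tau(z)=(X'_n)^N\Psi_n^-\,\tau(z).
\]
By \eqref{eq:Xprime}, $X'_n$ is invertible in the completion, and \eqref{eq:conjugation} follows.

Now let $E_a$ be a standard monomial of the \emph{original} seed.
Combining \eqref{eq:tauPsi}, \eqref{eq:conjugation} and Proposition \ref{pr:partial} with $k=n-1$, we find
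\[
\tau(\Psi'E_a)=\Psi_{n-1}\cdots\Psi_1E_a\Psi_n^-
=\sum_{s\in\ZZ_{\ge0}^{n-1}}\alpha_s\,X^{c(s)}P_n\Psi_n^- .
\]
By \eqref{eq:bound}, the second formula of Lemma \ref{lem:absorb} applies to every term.
The sum is therefore congruent to $X^{c(0)}$, where $c(0)=g(a)+r_nb_n$.
In other words,
\[
\Psi'E_a\equiv Z^{\tau_n(g(a)+r_nb_n)} .
\]
Since $C_a-E_a$ is a finite $v\ZZ[v]$-linear combination of standard monomials, $\Psi'C_a$ is congruent to the same monomial.
By (A), $C_a$ is bar-invariant for the mutated seed as well.
So \eqref{eq:criterion}, applied to that seed, gives $C_a\in\BB'$.
Thus $\BB\subseteq\BB'$, and as both sets are bases of $\AA$, they are equal. \qed

\section{Example: the Kronecker quiver}
\label{sec:example}

This section only illustrates the cancellation behind \eqref{eq:criterion}.
Take $m=n=2$, $b_1=(0,2)$, $b_2=(-2,0)$ and $\Lambda(e_2,e_1)=1$, so that $v_1=v_2=v^2=:q$.
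Formula \eqref{eq:factorization} gives
\[
E_{(-1,-1)}=X^{(-1,1)}(1+qY_1^{-1})(1+qY_2^{-1})=z+q^2E_{(1,1)},
\]
where $z=X^{(1,-1)}+X^{(-1,-1)}+X^{(-1,1)}$.
So $z=C_{(-1,-1)}$; this is the element $X_\delta$ of \cite[Section 6]{BZ14}.

To check \eqref{eq:criterion} by hand, write $\psi_q(qy)=\sum_s\gamma_sy^s$.
From \eqref{eq:rule} and $(1+y)\psi_q(q^{-1}y)=\psi_q(qy)$ we get
\[
\Psi_1z=\sum_{s\ge0}\gamma_s\bigl(X^{(1,2s-1)}+X^{(-1,2s-1)}\bigr).
\]
Multiplying the $s$th bracket by $\Psi_2$ gives the series $(1+y)\psi_q(q^{2s-1}y)$, with $y^t$ read as $X^{(1-2t,2s-1)}$.
For $s=0$ this series is $\psi_q(qy)$, which is $1$ modulo $q$.
For $s>0$ it has coefficients in $\ZZ[[q]]$, while $\gamma_s\in q\ZZ[[q]]$.
Hence $\Psi z\equiv X^{(1,-1)}$, and indeed $g(-1,-1)=(1,-1)$.

\section{Proof of Theorem \ref{th:existence}}
\label{sec:existence}

The argument is that of \cite[Section 2]{BZ14}, followed by the usual correction procedure of Kazhdan and Lusztig (cf.\ \cite{L}).
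Assume \eqref{eq:signs}, and put $|a|=\sum_{k\le n}[-a_k]_+$.
Let $F_N$ be the $\ZZ[v^{\pm1}]$-span of the words in the $X_i$, the inverses of the frozen variables, and the $X'_k$ that have at most $N$ primed letters; put $F_{-1}=0$.
Then
\begin{gather*}
X_iX'_k=v^{2\Lambda(e_i,e'_k)}X'_kX_i\quad(i\ne k),\qquad X_kX'_k,\ X'_kX_k\in F_0,\\
X'_jX'_k-v^{2\Lambda(e'_j,e'_k)}X'_kX'_j\in F_0\quad(j<k).
\end{gather*}
The first line is immediate from \eqref{eq:compatible} and the definition of $X'_k$.
For the second, note that for $\varepsilon,\eta\in\{0,1\}$,
\[
\Lambda(e'_j-\varepsilon b_j,\,e'_k-\eta b_k)=\Lambda(e'_j,e'_k)+(1-\varepsilon)\eta\,d_kb_{kj}.
\]
So the difference vanishes if $b_{kj}=0$.
If $b_{kj}>0$, it is a multiple of $X^{-e_j-e_k+[b_j]_++[-b_k]_+}$, whose exponent is nonnegative.

By these relations, a word with $N$ primed letters lies in $F_{N-1}$ if it contains both $X_k$ and $X'_k$ for some $k$.
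Otherwise it can be reordered modulo $F_{N-1}$, producing the same power of $v$ as if each $X'_k$ were $X^{e'_k}$.
By induction, $F_N$ is spanned by the $E_a$ with $|a|\le N$.
Since the bar-involution reverses words and fixes their letters, the choice of $\nu(a)$ also gives $\overline{E_a}-E_a\in F_{|a|-1}$.

We construct bar-invariant elements $C_a\in E_a+(v\AA_+\cap F_{|a|-1})$ by induction on $|a|$.
The $C_{a'}$ with $|a'|<|a|$ form a basis of $F_{|a|-1}$, so $\overline{E_a}-E_a=\sum u_{a'}C_{a'}$ for some $u_{a'}\in\ZZ[v^{\pm1}]$.
Applying the involution gives $\overline{u_{a'}}=-u_{a'}$, so $u_{a'}=p_{a'}-\overline{p_{a'}}$ with $p_{a'}\in v\ZZ[v]$.
Then $C_a=E_a+\sum p_{a'}C_{a'}$ has the required properties.

By unitriangularity, the $C_a$ form a $\ZZ[v]$-basis of $\AA_+$ and a $\ZZ[v^{\pm1}]$-basis of $\AA$.
Hence $v\AA_+$ contains no nonzero bar-invariant element, which gives uniqueness. \qed

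\end{document}
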